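\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
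\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniform non-vanishing]{A Short Proof of Uniform
Non-vanishing for Central $L$-values of Hilbert Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei, Yang and Zhao proved that an explicit positive proportion of Hilbert
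newforms of weight $\bk$ and prime level $\fq$ have a central $L$-value that is
not too small, uniformly in $\bk$ and $\fq$. We give a short proof of their
theorem in its full range, with a constant at least as good. All the moments
come from one relative trace formula, whose regular orbital integrals are
bounded by absolute values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Given finite families $\cF$ of automorphic representations, one would like a
constant $c>0$ with
\begin{equation}\label{problem}
\#\{\pi\in\cF:\ L(1/2,\pi)\neq0\}\geq(c-o(1))\,\#\cF\qquad\text{as }\#\cF\to\infty.
\end{equation}
For holomorphic newforms the usual tool is a comparison of mollified moments, as
in \cite{KM99} and \cite{IS00}. It has produced the following results.
\begin{itemize}
\item Trotabas \cite{Tro11} obtained $c=1/4$ for Hilbert newforms of fixed weight
and large prime level.
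\item Balkanova and Frolenkov \cite{BF21} obtained $c=1/5$ over $\mathbb{Q}$, for
level one and large weight divisible by $4$.
\item Wei, Yang and Zhao \cite{WYZ24} proved a theorem over totally real fields
which recovers both constants and allows the weight and the level to vary
together.
\end{itemize}
In the setting of \cite{BF21}, Xue \cite{Xue26a,Xue26b} has recently reached
$c=1/3$ and then $c=1$ by means of modular forms modulo $2$. Those results
concern level one over $\mathbb{Q}$, and count non-zero values without bounding
them from below.

The purpose of this paper is to give a simpler proof of the theorem of Wei, Yang
and Zhao. None of their results is used.

\subsection{Main Results}
Fix a totally real field $F$. Let $\fq$ be $\cO_F$ or a prime ideal, and let
$\bk=(k_v)_{v\mid\infty}$ consist of even integers $k_v\geq4$. Put
$\|\bk\|=\prod_vk_v$. We write $\cF(\bk,\fq)$ for the set of cuspidal automorphic
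representations of $\mathrm{PGL}_2(\bA_F)$ that have conductor $\fq$ and are
discrete series of weight $k_v$ at each $v\mid\infty$.

\begin{thmx}\label{main}
If $\fq=\cO_F$, assume that $\sum_vk_v\equiv0\pmod 4$. Let $0<\varepsilon<10^{-3}$
and
\[
(\log N(\fq)\|\bk\|)^{\varepsilon}\leq\xi\leq
N(\fq)^{1/2-\varepsilon}\|\bk\|^{1/4-\varepsilon},
\qquad(\log\xi)^{3/2+\varepsilon}<A\leq+\infty.
\]
If $N(\fq)\|\bk\|$ is large enough in terms of $F$ and $\varepsilon$, then
\begin{equation}\label{mainbound}
\frac{\#\{\pi\in\cF(\bk,\fq):\ L(1/2,\pi)>A^{-1}\}}{\#\cF(\bk,\fq)}
\geq\frac{(1-\varepsilon)\log\xi}{\log(\xi N(\fq)^{1/2}\|\bk\|)}\cdot
\begin{cases}1,&\fq=\cO_F,\\ 1/2,&\fq\text{ prime}.\end{cases}
\end{equation}
\end{thmx}

\subsubsection{Comparison with the original statement}
The lower bound in \cite[Theorem A]{WYZ24}, for the same $\xi$ and $A$, is
$1-\varepsilon$ times a quotient $(\cM^{(1)})^2/(2N(\fq)\cM^{(2)})$. In the case
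excluded above, this quotient is $0/0$ and every central value vanishes. In the
other cases, let $\delta_\bk$ be the indicator of $\sum_vk_v\equiv0\pmod4$, and put
\[
x=\frac1{N(\fq)},\qquad r=\frac{\log(\xi N(\fq)^{1/2}\|\bk\|)}{\log\xi},\qquad
r'=\frac{\log(\xi\|\bk\|)}{\log\xi}\leq r.
\]
For $\fq=\cO_F$ their constants are $\cM^{(1)}=4$ and $\cM^{(2)}=8r$, so the
quotient is $1/r$. For prime $\fq$ they are
\[
\cM^{(1)}=2N(\fq)\frac{1+x-2\delta_\bk x}{1-x},\qquad
\cM^{(2)}=4N(\fq)\Big[r+\frac{4xr}{(1-x)^2}-\frac{4\delta_\bk xr'}{(1-x)(1+x)^2}\Big].
\]
If $\delta_\bk=0$, the quotient is $1/(2r)$. If $\delta_\bk=1$, then
$\cM^{(1)}=2N(\fq)$ and $\cM^{(2)}>4N(\fq)r$, so it is less than $1/(2r)$. Thus
Theorem \ref{main} contains \cite[Theorem A]{WYZ24}.

\subsubsection{The weight and level aspects}
Taking $\xi$ maximal and letting $\varepsilon\to0$ gives the following.

\begin{corx}
As $N(\fq)\|\bk\|\to\infty$ through the pairs allowed in Theorem \ref{main}, the
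proportion of $\pi\in\cF(\bk,\fq)$ with $L(1/2,\pi)\geq(\log N(\fq)\|\bk\|)^{-2}$
is at least $1/10-o(1)$. It is at least $1/5-o(1)$ if $\fq=\cO_F$, and at least
$1/4-o(1)$ if $\bk$ is fixed.
\end{corx}

The uniform constant recorded in \cite[Corollary A]{WYZ24} is $1/100$.

\subsection{Strategy of the Proof}
We keep the starting point of \cite{WYZ24}, namely its test function and the
relative trace formula for the diagonal torus (see also \cite{RR05,ST13}). This
formula evaluates
\begin{equation}\label{shifted}
\sum_{\pi}\frac{\lambda_\pi(\fn)L(1/2+s_1,\pi)L(1/2+s_2,\pi)}{L(1,\pi,\Ad)}.
\end{equation}
For level one over $\mathbb{Q}$ it is a formula of Kuznetsov; see
\cite[Theorem 4.2]{BF21} and \cite{Wei25}. The simplifications are as follows.

\subsubsection{One trace formula for all moments}
If $\sigma>1/2$, then $L(1/2+\sigma,\pi)$ is an absolutely convergent Euler
product, which a very short Dirichlet polynomial inverts for every $\pi$. Hence
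\eqref{shifted} at $(\sigma,\sigma)$, $(\sigma,0)$ and $(0,0)$ gives the zeroth,
first and second moments. This replaces both the Petersson formula and the second
relative trace formula of \cite[\S9]{WYZ24}.

\subsubsection{The geometric side}
We compute one singular orbital integral and obtain the others by symmetry. The
regular ones are never computed. After taking absolute values, the substitution
$X=\sinh r$ bounds them by elementary integrals, and this already saves
$\|\bk\|^{1/2}$. No Legendre, Bessel or hypergeometric function occurs.

\subsubsection{Oldforms and the mollifier}
As in \cite{ILS00} and \cite[\S8.2]{WYZ24}, we expand the oldform contribution in
terms of level one. Doing so for each root number separately, with the shifts
still present, turns the main term into a product. The mollifier is an integral
of $1/L$, as in \cite{CS07}, with a smooth cutoff as in \cite[Appendix D]{GT10}.
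Its arithmetic constants are then equal to $1$ without calculation.

\subsubsection{Removing the harmonic weight}
Kowalski and Michel \cite{KM99} replace $L(1,\pi,\Ad)$ by a short sum inside the
mollified moments. This needs a bound for individual mollified values, which is
the subject of \cite[\S11.2]{WYZ24}. We use a short Euler product, in the manner
of \cite{GS03,CM04}. It is positive, so it can serve as a weight in the
Cauchy--Schwarz inequality, and it is compared with $L(1,\pi,\Ad)$ only after the
central values have gone. The comparison quotes the zero density estimate of
\cite{TZ21}, where \cite{WYZ24} quotes a large sieve inequality.

\subsection{Outline of the Paper}
Section \ref{sec:rtf} sets up the trace formula and its spectral side. Sections
\ref{sec:sing} and \ref{sec:reg} treat the geometric side, and Section
\ref{sec:mom} deduces the moments over newforms. Section \ref{sec:moll} evaluates
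the mollified main terms. Theorem \ref{main} is proved in Section \ref{sec:nat}.

\subsection{Notation Guide}
\subsubsection{Parameters}
Put
\[
Q=N(\fq),\qquad K=\|\bk\|,\qquad C=Q^{1/2}K,\qquad Z=QK^{1/2},\qquad\ell=\log\xi.
\]
Then $Z^{1/2}\leq C\leq Z^2$ and $\xi\leq Z^{1/2-\varepsilon}$. Let $\theta>0$ be a
sufficiently small absolute multiple of $\varepsilon$, and put
$\sigma=1/2+\theta$. Implied constants may depend on $F$, $\varepsilon$ and
$\theta$, except that those in exponents $O(\theta)$ are absolute. The symbol
$o(1)$ refers to $Z\to\infty$, which forces $\ell\to\infty$, and is uniform in
the remaining parameters. For $\bs=(s_1,s_2)$ and $\kappa=\pm1$, write
$|\bs|=\max_j|s_j|$ and
\[
(\cS_\kappa h)(\bs)=h(s_1,s_2)+h(-s_1,-s_2)+\kappa\big(h(s_1,-s_2)+h(-s_1,s_2)\big).
\]

\subsubsection{Number fields and measures}
Let $D_F$ be the discriminant, and $\tau$ and $\mu$ the divisor and M\"obius
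functions on ideals. At real places we use $dx$ and $dx/|x|$. At finite places,
$q_v$ is the order of the residue field, $\fp_v^{d_v}$ is the different, and
$\cO_v$ and $\cO_v^\times$ have additive and multiplicative volume $1$
respectively. Thus $F\backslash\bA_F$ has volume $D_F^{1/2}$. Let $\psi$ be its
standard character, with $\psi_v(x)=e^{2\pi ix}$ at real places. The id\`ele
$\varpi$ is a uniformizer at $\fq$ and $1$ elsewhere. A superscript $(\fq)$
removes the Euler factor at $\fq$. If $\fq=\cO_F$, then $\varpi=1$ and nothing is
removed.

\subsubsection{Newforms}\label{newforms}
We recall standard facts from \cite{JL70,Shi78}. For $\pi\in\cF(\bk,\fq)$ put
\[
\Gamma_\bk(s)=D_F^s\prod_{v\mid\infty}\frac{\Gamma(k_v/2+s)}{(2\pi)^s\Gamma(k_v/2)},
\qquad\Lambda_\pi(s)=Q^{s/2}\Gamma_\bk(s)L(1/2+s,\pi),\qquad
L_\pi(s)=L^{(\fq)}(1/2+s,\pi).
\]
Then $\Lambda_\pi(s)=\kappa_\pi\Lambda_\pi(-s)$. The sign is
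$\kappa_\bk=\prod_vi^{k_v}$ at level one, and $-\kappa_\bk\lambda_\pi(\fq)Q^{1/2}$
at prime level. Let $\cF^\kappa$ be the set of $\pi\in\cF(\bk,\fq)$ with
$\kappa_\pi=\kappa$; at level one we only allow $\kappa=\kappa_\bk$. Put
$\eta=\kappa\kappa_\bk$. On $\cF^\kappa$ we have $\Lambda_\pi=\cG L_\pi$, where
\[
\cG(s)=\Gamma_\bk(s)\quad(\fq=\cO_F),\qquad
\cG(s)=\frac{Q^{s/2}\Gamma_\bk(s)}{1+\eta Q^{-1-s}}\quad(\fq\text{ prime}).
\]
By Stirling's formula, $|\cG(s)|\asymp C^{\Re s}$ for $|s|\leq3/4$, and
$\cG'(0)/\cG(0)=\log C+O(1)$.

We scale the newform $\phi_\pi$ so that its Hecke integral is
\[
\int_{F^\times\backslash\bA_F^\times}\phi_\pi(\diag(x,1))|x|^sd^\times x
=\Gamma_\bk(s)L(1/2+s,\pi).
\]
By the Rankin--Selberg method, $\|\phi_\pi\|^2/L^{(\fq)}(1,\pi,\Ad)$ is then the
same for all $\pi\in\cF(\bk,\fq)$. We do not need its value.

\subsubsection{Quoted results}\label{quoted}
We use the bound $|\lambda_\pi(\fn)|\leq\tau(\fn)$ of \cite{Bla06} and the
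inequality $L(1/2,\pi)\geq0$ of \cite{Guo96}. The next two results are needed only
in Lemma \ref{euler}.
\begin{itemize}
\item The lift $\Ad\pi$ is a cuspidal representation of $\mathrm{GL}_3(\bA_F)$
unless $\pi\cong\pi\otimes\chi$ with $\chi\neq1$ \cite{GJ78}. In that case $\pi$ is
induced from a Hecke character of the quadratic extension attached to $\chi$
\cite{LL79}. The lift determines $\pi$ up to twist \cite[Theorem 4.1.2]{Ram00}.
\item There is $c_F>0$ with the following property \cite[Theorem 1.2]{TZ21}. For
$Y,T\geq1$ and $0\leq\delta\leq1$, the $L$-functions of all cuspidal
representations of $\mathrm{PGL}_3(\bA_F)$ of analytic conductor at most $Y$ have
in total $O((YT)^{c_F\delta})$ zeros with $\Re s>1-\delta$ and $|\Im s|\leq T$.
\end{itemize}

\subsubsection{Hecke series}\label{series}
In this paragraph, and in Sections \ref{sec:moll} and \ref{sec:nat}, sums and
products run over ideals prime to $\fq$. Let the $\lambda(\fp)$ be independent
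random variables with the Sato--Tate distribution on $[-2,2]$. Define
$\lambda(\fn)$ by the Hecke relations
$\lambda(\fm)\lambda(\fn)=\sum_{\fd\mid(\fm,\fn)}\lambda(\fm\fn\fd^{-2})$. The
$\lambda(\fn)$ are orthonormal for the expectation $\bE$.

For $P=\sum c_\fn\lambda(\fn)$, put $P(\pi)=\sum c_\fn\lambda_\pi(\fn)$ and
$\|P\|=\sum|c_\fn|\tau(\fn)$. This norm is submultiplicative and bounds
$|P(\pi)|$. For $\Re s>1/2$ the series
\[
\cL(s)=\sum_\fn\frac{\lambda(\fn)}{N(\fn)^{1/2+s}}
=\prod_\fp\big(1-\lambda(\fp)N(\fp)^{-1/2-s}+N(\fp)^{-1-2s}\big)^{-1}
\]
and its inverse have finite norm. Define
\[
\tau_\bs(\fn)=\sum_{\fa\fb=\fn}N(\fa)^{-1/2-s_1}N(\fb)^{-1/2-s_2},\qquad
\cT(P;\bs)=\zeta_F^{(\fq)}(1+s_1+s_2)\sum_\fn c_\fn\tau_\bs(\fn).
\]
We also use $\tau_\bs(\fn)$ for $\fn$ divisible by $\fq$. If $\|P\|<\infty$, then
$\cT(P;\bs)$ is meromorphic for $\Re s_j>-1/2$, and the Hecke relations give
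\begin{equation}\label{TE}
\cT(P;\bs)=\bE[P\cL(s_1)\cL(s_2)]\qquad(\Re s_j>1/2).
\end{equation}
We say that $P$ is a polynomial of \emph{length} $X$ if $c_\fn=0$ for $N(\fn)>X$.
Its \emph{size} is $\max|c_\fn|N(\fn)^{1/2}$. When two polynomials of length at
most $Z$ are multiplied, the lengths multiply. So do the sizes, up to a factor at
most $\max_{N(\fn)\leq Z^2}\tau(\fn)\sum_{N(\fd)\leq Z}N(\fd)^{-1}=Z^{o(1)}$.

\section{The Relative Trace Formula}\label{sec:rtf}
Sections \ref{sec:rtf}--\ref{sec:reg} make no assumption on $\kappa_\bk$.

\subsection{The Test Function and the Kernel}
Let $G=\mathrm{PGL}_2$, let $\fn$ be an integral ideal prime to $\fq$, and put
$f=D_F^{1/2}\prod_vf_v$. For $v\mid\infty$ and $g=\smat abcd$, set
\[
f_v(g)=\frac{\Gamma(k_v)}{\Gamma(k_v/2)^2}\cdot
\frac{(\det g)^{k_v/2}\mathbf{1}_{\det g>0}}{(a+d+i(b-c))^{k_v}}.
\]
For $v<\infty$, let $f_v$ be $q_v^{-v(\fn)/2}$ times the indicator of the scalar
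multiples of integral matrices with $v(\det g)=v(\fn)$ and $c\in\fq\cO_v$. For
$S\subseteq G(F)$ and $x,y\in\bA_F^\times$, put
\[
\Phi_S(x,y)=\sum_{\gamma\in S}f\big(\diag(x,1)^{-1}\gamma\diag(y,1)\big)
=\sum_{\smat abcd\in S}f\mat{ay}{b}{cxy}{dx}.
\]
Up to a positive constant, $f$ is the usual kernel of the $\fn$-th Hecke operator
\cite{KL08}. More precisely, the series converges absolutely and locally
uniformly, and
\begin{equation}\label{kernel}
\Phi_{G(F)}(x,y)=\frac{c_\bk}{V_\fq}\sum_\phi
\frac{\lambda_\phi(\fn)\,\phi(\diag(x,1))\overline{\phi(\diag(y,1))}}{\|\phi\|^2}.
\end{equation}
Here $\phi$ runs through an orthogonal basis of the cusp forms of weight $\bk$ and
level $\fq$, consisting of eigenforms for the Hecke operators prime to $\fq$. The
constant $c_\bk>0$ does not depend on $\fq$ or $\fn$, and $V_\fq$ is $Q+1$ for
prime $\fq$ and $1$ otherwise. We study
\[
J_\fq(\fn;\bs)=Q^{(s_1+s_2)/2}\iint_{(F^\times\backslash\bA_F^\times)^2}
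\Phi_{G(F)}(x,y)|x|^{s_1}|y|^{s_2}d^\times x\,d^\times y.
\]

\subsection{The Spectral Side}
Put $\omega_\pi=c_\bk/\|\phi_\pi\|^2$ if $\pi$ has level one, and
$\omega_\pi=\frac{2Q}{Q^2-1}c_\bk/\|\phi_\pi\|^2$ if $\pi$ has prime level $\fq$.
Define
\[
\Sigma^\kappa(\fn;\bs)=\sum_{\pi\in\cF^\kappa}\omega_\pi\lambda_\pi(\fn)
\Lambda_\pi(s_1)\Lambda_\pi(s_2).
\]
At level one, \eqref{kernel} says that this equals $J_{\cO_F}(\fn;\bs)$.

\begin{lemma}\label{spectral}
Let $\fq$ be prime and $p(s)=Q^{s/2}+\eta Q^{-s/2}$. Then
\[
J_\fq(\fn;s_1,s_2)+\kappa J_\fq(\fn;s_1,-s_2)
=\Big(1-\frac1Q\Big)\Sigma^\kappa(\fn;\bs)
+\frac{p(s_1)p(s_2)}{Q}\sum_{j\geq0}\frac{(-\eta)^j}{Q^{j/2}}J_{\cO_F}(\fn\fq^j;\bs).
\]
\end{lemma}
\begin{proof}
For $\pi$ of level one, let $\phi_\pi'$ be the right translate of $\phi_\pi$ by
$\diag(\varpi^{-1},1)$. The Hecke operator at $\fq$ is a sum of $Q+1$ translates,
all having the same inner product with $\phi_\pi$. So
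$(Q+1)\langle\phi_\pi',\phi_\pi\rangle=\lambda_\pi(\fq)Q^{1/2}\|\phi_\pi\|^2$. In
\eqref{kernel} we take the basis consisting of the newforms of level $\fq$ and the
forms $\phi_\pi\pm\phi_\pi'$.

Multiplied by $Q^{s/2}$, the Hecke integral of $\phi_\pi\pm\phi_\pi'$ is
$(Q^{s/2}\pm Q^{-s/2})\Gamma_\bk(s)L(1/2+s,\pi)$, which has parity $\pm\kappa_\bk$
in $s$. The left side of the lemma counts the basis vectors of parity $\kappa$
twice and omits the others. The newforms give the first term on the right. The form
$\phi_\pi+\eta\phi_\pi'$ gives the term of $\pi$ in $J_{\cO_F}(\fn;\bs)$ times
\[
\frac{p(s_1)p(s_2)}{Q+1+\eta\lambda_\pi(\fq)Q^{1/2}}
=\frac{p(s_1)p(s_2)}{Q}\sum_{j\geq0}\frac{(-\eta)^j\lambda_\pi(\fq^j)}{Q^{j/2}}.\qedhere
\]
\end{proof}

\section{The Singular Orbital Integrals}\label{sec:sing}
Call $\gamma\in G(F)$ \emph{singular} if one of its entries is zero, and
\emph{regular} otherwise. Put
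\[
D_\fn(\bs)=\Gamma_\bk(s_1)\Gamma_\bk(s_2)\zeta_F(1+s_1+s_2)\tau_\bs(\fn).
\]

\begin{prop}\label{singular}
For $|\Re s_j|<2$, the singular matrices contribute to $J_\fq(\fn;\bs)$ the
holomorphic function
\[
Q^{(s_1+s_2)/2}D_\fn(\bs)+Q^{-(s_1+s_2)/2}D_\fn(-\bs)\quad(\fq\text{ prime}),\qquad
(\cS_{\kappa_\bk}D_\fn)(\bs)\quad(\fq=\cO_F).
\]
\end{prop}
\begin{proof}
Let $B$, $\overline B$ and $T$ be the upper triangular, lower triangular and
diagonal subgroups of $G(F)$. Let $\varphi_S(t_1,t_2)$ be the integral of $\Phi_S$
over the compact set of classes with $|x|=t_1$ and $|y|=t_2$. The contribution of
$S$ is $Q^{(s_1+s_2)/2}$ times the Mellin transform of $\varphi_S$.

\emph{The group $B$.} For $X>0$ and real $\nu$ we have
\[
\int_{\mathbb R}\frac{e^{2\pi i\nu b}}{(X+ib)^k}\,db
=\frac{(2\pi)^k}{\Gamma(k)}\nu^{k-1}e^{-2\pi\nu X}\mathbf 1_{\nu>0}.
\]
So Poisson summation in the upper right entry has no zero frequency, and gives
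\[
\Phi_B(x,y)=\sum_{\nu,\nu'\in F^\times}\prod_v\Psi_v(\nu x_v,\nu'y_v),\qquad
\Psi_v(x,y)=\int_{F_v}f_v\mat yb0x\psi_v(b)\,db.
\]
At a real place,
$\Psi_v(x,y)=(2\pi)^{k_v}\Gamma(k_v/2)^{-2}(xy)^{k_v/2}e^{-2\pi(x+y)}\mathbf 1_{x,y>0}$.
At a finite place, $\Psi_v(x,y)$ vanishes unless $v(x)=l+i$ and $v(y)=l+j$, where
$i,j\geq0$, $i+j=v(\fn)$ and $l\geq-d_v$. In that case $b$ ranges over $\fp_v^l$
and $\Psi_v(x,y)=q_v^{-l-v(\fn)/2}$. Multiplying the local Mellin transforms shows
that $\varphi_B$ has Mellin transform $D_\fn(\bs)$ for $\Re s_j>-2$ and
$\Re(s_1+s_2)>0$. Hence
\begin{equation}\label{inversion}
\varphi_B(t_1,t_2)=\frac1{(2\pi i)^2}\iint_{\Re\bs=(1,0)}
D_\fn(\bs)t_1^{-s_1}t_2^{-s_2}\,ds_1ds_2.
\end{equation}

\emph{Removing $T$.} Move the contour to $\Re\bs=(-1,0)$. The residue at
$s_1=-s_2$ is a function of $t_1/t_2$, and the new integral is $O(t_1)$. Now multiply
all real components of $x$ and $y$ by a positive number tending to $0$. The terms of
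$\Phi_T$ are unchanged, while the absolute values of the other terms of $\Phi_B$
decrease to $0$. By dominated convergence the residue is $\varphi_T$. The integral
on $\Re\bs=(-1,0)$ is therefore $\varphi_{B-T}$.

\emph{The group $\overline B$.} The function $f$ is invariant under
$\smat abcd\mapsto\smat d{-c/\varpi}{-\varpi b}a$. Hence
$\Phi_{\overline B-T}(x,y)=\Phi_{B-T}(\varpi/x,\varpi/y)$. It follows that
$\varphi_{B\cup\overline B}$ is given by \eqref{inversion} with $D_\fn(\bs)$
replaced by
\[
D_\fn(\bs)+Q^{-s_1-s_2}D_\fn(-\bs).
\]
The poles along $s_1+s_2=0$ cancel, because $D_\fn$ is symmetric in $s_1$ and $s_2$.
This function is thus holomorphic for $|\Re s_j|<2$, with rapid decay in vertical
directions. So it is the Mellin transform of $\varphi_{B\cup\overline B}$ throughout
that region.

\emph{The remaining matrices.} These form the set $Sw$, where $S=B\cup\overline B$
and $w=\smat0{-1}10$. They have a zero on the diagonal, so they contribute nothing
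if $\fq$ is prime. If $\fq=\cO_F$, then $f(gw)=\kappa_\bk f(g)$, whence
$\Phi_{Sw}(x,y)=\kappa_\bk\Phi_S(x,y^{-1})$.
\end{proof}

\section{The Regular Orbital Integrals}\label{sec:reg}
Each regular matrix is uniquely $\diag(\nu,1)^{-1}\smat{1+u}u11\diag(\nu',1)$ with
$\nu,\nu'\in F^\times$ and $u\in F-\{0,-1\}$. The regular contribution to
$J_\fq(\fn;\bs)$ therefore unfolds to
\[
R_\fq(\fn;\bs)=\sum_uI(\fn,u),\qquad
I(\fn,u)=Q^{(s_1+s_2)/2}\iint_{(\bA_F^\times)^2}
f\mat{(1+u)y}{u}{xy}{x}|x|^{s_1}|y|^{s_2}d^\times x\,d^\times y.
\]
The bounds below are proved with $|f|$ in place of $f$, which justifies the
unfolding.

\begin{prop}\label{regular}
For $\bs\in[-\sigma,\sigma]^2$ and $X\geq1$,
\begin{equation}\label{regbounds}
\sum_{\substack{N(\fn)\leq X\\(\fn,\fq)=1}}\frac{|R_\fq(\fn;\bs)|}{N(\fn)^{1/2}}
\ll\frac{X^{1+|\bs|+O(\theta)}}{Z},\qquad
R_{\cO_F}(\fn;\bs)\ll\frac{N(\fn)^{1/2+|\bs|+O(\theta)}}{K^{1/2}}.
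\end{equation}
\end{prop}

\subsection{A Single Orbit}
Put $\fa=(1+u)\fn$ and $\fb=u\fn\fq^{-1}$. For $v\mid\infty$ put
$h_v=\max(1,|u|_v,|1+u|_v)$, and let $h(u)=\prod_{v\mid\infty}h_v$.

\begin{lemma}\label{orbit}
Let $\bs\in[-\sigma,\sigma]^2$. Then $I(\fn,u)=0$ unless $\fa$ and $\fb$ are
integral, in which case
\[
I(\fn,u)\ll\frac{\tau(\fa)\tau(\fb)\max(N(\fa),N(\fb))^{|\bs|}}{N(\fn)^{1/2}}\cdot
\frac{h(u)^{2\theta-1}}{K^{1/2}|N(u(1+u))|^{1/2+\theta}}.
\]
\end{lemma}
\begin{proof}
Write $\smat abcd$ for the matrix in $I(\fn,u)$. By the product formula,
\[
Q^{(s_1+s_2)/2}|x|^{s_1}|y|^{s_2}=|d/a|^{(s_1-s_2)/2}\,|c/(\varpi b)|^{(s_1+s_2)/2}.
\]
We factor the integral using the right side, which is unchanged by scaling the
matrix.

At the finite places, scale the matrix to be integral with determinant ideal $\fn$.
Then $ad$ generates $\fa$, and $b\cdot c/\varpi$ generates $\fb$. There are at most
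$\tau(\fa)\tau(\fb)$ choices for the ideals of the four entries, and these determine
the ideals of $x$ and $y$. Since $|s_1-s_2|+|s_1+s_2|=2|\bs|$, the finite places
give the first factor.

At a real place, scale the determinant to $1$, and put $\alpha=|1+u|_v$,
$\beta=|u|_v$ and $k=k_v$. Up to signs,
\[
(a,d)=\sqrt\alpha\,(e^r,e^{-r}),\qquad(b,c)=\sqrt\beta\,(e^t,e^{-t}),
\]
and the measure is a constant multiple of $dr\,dt$. Substitute
$X_1=\sqrt\alpha\sinh r$ and $X_2=\sqrt\beta\sinh t$. One of $1,\alpha,\beta$ is the
sum of the other two, so $1+\alpha+\beta=2h_v$, and
\[
\tfrac14|a+d+i(b-c)|^2=\tfrac14(a^2+b^2+c^2+d^2+2)=h_v+X_1^2+X_2^2=:\Delta.
\]
Thus $|f_v|\ll k^{1/2}\Delta^{-k/2}$. As $|s_1\pm s_2|\leq1+2\theta$, the powers of
$|d/a|_v$ and $|c/b|_v$ have product
\[
\ll(\cosh r\cosh t)^{1+2\theta}\leq(\alpha\beta)^{-\theta}\Delta^{2\theta}\cosh r\cosh t.
\]
The local integral is therefore
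\[
\ll\frac{k^{1/2}}{(\alpha\beta)^{1/2+\theta}}\iint_{\mathbb R^2}\Delta^{2\theta-k/2}dX_1dX_2
=\frac{k^{1/2}}{(\alpha\beta)^{1/2+\theta}}\cdot\frac{\pi h_v^{1+2\theta-k/2}}{k/2-1-2\theta}.
\]
Since $k\geq4$, the real places give the second factor.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}
Split the pairs $(\fn,u)$ with $N(\fn)\leq X$ and $\fa,\fb$ integral into dyadic
blocks $N(\fa)\asymp Y_1$, $N(\fb)\asymp Y_2$, $h(u)\asymp H$. Put
$Y=\max(X,Y_1,Y_2)$. Then $Y\ll XH$ and $Y_2\ll XH/Q$. We have
$|N(u(1+u))|=QN(\fa\fb)/N(\fn)^2\geq X^{-2}$, so Lemma \ref{orbit} gives
\begin{equation}\label{oneterm}
\frac{|I(\fn,u)|}{N(\fn)^{1/2}}\ll\frac{(XH)^{O(\theta)}Y^{|\bs|}}{(KQY_1Y_2)^{1/2}H}.
\end{equation}

Any two of $\fn,\fa,\fb$ determine the ideal generated by one of $u$, $1+u$ and
$u/(1+u)$. The element itself then determines $(\fn,u)$. At each real place, $|u|_v$
and $|1+u|_v$ are $\ll H$. They are also $\gg(XH)^{-1}$, because $|N(u)|$ and
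$|N(1+u)|$ are at least $1/X$. By Dirichlet's unit theorem there are
$O((XH)^\theta)$ possible generators. Choosing the two ideals with the shortest
ranges, we see that a block contains $O((XH)^\theta XY_1Y_2/Y)$ pairs. Apart from a
factor $(XH)^{O(\theta)}$, it contributes
\[
\ll\frac{X(Y_1Y_2)^{1/2}Y^{|\bs|-1}}{(KQ)^{1/2}H}
\leq\frac{XY_2^{1/2}Y^{|\bs|-1/2}}{(KQ)^{1/2}H}
\ll\frac{X^{1+|\bs|}H^{\theta}}{ZH^{1/2}}.
\]
In the last step we used $Y^{|\bs|-1/2}\ll X^{|\bs|-1/2}H^\theta$. There are
$O((XH)^\theta)$ blocks for each $H$, and the sum over dyadic $H$ converges. This
proves the first bound.

For the second, fix $\fn$ and take $X=N(\fn)$ and $Q=1$. A block now contains
$O((XH)^\theta\min(Y_1,Y_2))$ elements. Multiply \eqref{oneterm} by this number, use
$Y\ll XH$, and sum over the blocks.\qed

\begin{remark}
At prime level, \cite[Proposition 7.1]{WYZ24} states a bound for each $\fn$. The
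argument above gives that bound only on average over $\fn$, which is all that a
mollifier requires.
\end{remark}

\section{Moments over Newforms}\label{sec:mom}
\subsection{The Shifted Second Moment}
For $\fn$ prime to $\fq$, put
$\cH_\fn(\bs)=\cG(s_1)\cG(s_2)\cT(\lambda(\fn);\bs)$.

\begin{thmx}\label{second}
For $\bs\in\{0,\sigma\}^2$ and $1\leq X\leq Z$,
\[
\sum_{\substack{N(\fn)\leq X\\(\fn,\fq)=1}}
\frac{|\Sigma^\kappa(\fn;\bs)-(\cS_\kappa\cH_\fn)(\bs)|}{N(\fn)^{1/2}}
\ll Z^{O(\theta)}\,\frac XZ\,\big(X^{|\bs|}+C^{s_1+s_2}\big).
\]
\end{thmx}
\begin{proof}
At level one this follows from Propositions \ref{singular} and \ref{regular}. For
prime $\fq$, we insert these propositions on both sides of Lemma \ref{spectral}.

\emph{Main terms.} Put $y_j=\eta Q^{-s_j}$. For $\Re s_j>-1$, summing two geometric
series gives
\[
\sum_{j\geq0}\frac{(-\eta)^j}{Q^{j/2}}D_{\fn\fq^j}(\bs)
=\frac{D_\fn(\bs)}{(1+y_1/Q)(1+y_2/Q)}.
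\]
As $p(-s)=\eta p(s)$, moving $p(s_1)p(s_2)$ inside $\cS_{\kappa_\bk}$ changes it to
$\cS_\kappa$. So the main term of $(1-1/Q)\Sigma^\kappa$ is $\cS_\kappa$ applied to
\[
Q^{(s_1+s_2)/2}D_\fn(\bs)\Big[1-\frac{(1+y_1)(1+y_2)}{Q(1+y_1/Q)(1+y_2/Q)}\Big]
=Q^{(s_1+s_2)/2}D_\fn(\bs)\frac{(1-1/Q)(1-y_1y_2/Q)}{(1+y_1/Q)(1+y_2/Q)}.
\]
This is exactly $(1-1/Q)\cH_\fn(\bs)$.

\emph{Error terms.} The terms $R_\fq(\fn;s_1,\pm s_2)$ are covered by
\eqref{regbounds}. To sum the level one errors over $j$, we also need a trivial
bound. For every integral ideal $\fm$,
\begin{equation}\label{trivial}
(\cS_{\kappa_\bk}D_\fm)(\bs),\ J_{\cO_F}(\fm;\bs)\ll(KN(\fm))^{O(\theta)}K^{s_1+s_2}.
\end{equation}
For the first quantity, apply the maximum principle on the circle of radius $\theta$
about $s_1$, where each of the four terms obeys the bound. With \eqref{regbounds},
this bounds the second quantity when $\fm=\cO_F$. The general case follows from the
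Cauchy--Schwarz inequality in the form
\[
|J_{\cO_F}(\fm;\bs)|^2\leq\tau(\fm)^2J_{\cO_F}(\cO_F;s_1,s_1)J_{\cO_F}(\cO_F;s_2,s_2).
\]
By \eqref{regbounds} and \eqref{trivial}, there is an absolute $c>0$ such that
\[
\frac{R_{\cO_F}(\fm;\bs)}{K^{s_1+s_2}}
\ll(KN(\fm))^{c\theta}\min\big\{1,(N(\fm)/K)^{1/2+|\bs|}\big\}
\leq\frac{N(\fm)^{1/2-c\theta}}{K^{1/2-3c\theta}}.
\]
Take $\fm=\fn\fq^j$. The sum over $j$ now converges, and the oldform error is
$\ll Z^{O(\theta)}C^{s_1+s_2}N(\fn)^{1/2}/Z$. Summing over $\fn$ completes the proof.
\end{proof}

\subsection{Three Specializations}
\begin{cor}\label{three}
Let $P$ be a polynomial of length $X\leq Z^{1-\varepsilon}$ and size at most
$Z^{2\theta}$. Then
\begin{align}
\sum_{\pi\in\cF^\kappa}\omega_\pi P(\pi)L_\pi(\sigma)^2
&=\cT(P;\sigma,\sigma)+O(Z^{-\varepsilon/4}),\label{m0}\\
\sum_{\pi\in\cF^+}\omega_\pi P(\pi)L_\pi(\sigma)L_\pi(0)
&=2\cT(P;\sigma,0)+O(Z^{-\varepsilon/4})\qquad\text{if }X\leq Z^{1/2},\label{m1}\\
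\sum_{\pi\in\cF^+}\omega_\pi P(\pi)L_\pi(0)^2
&=4\Res_{s=0}\frac{\cG(s)\cT(P;s,0)}{\cG(0)s}+O(Z^{-\varepsilon/4}).\label{m2}
\end{align}
\end{cor}
\begin{proof}
Apply Theorem \ref{second} and divide by $\cG(s_1)\cG(s_2)\asymp C^{s_1+s_2}$. In
each case $X^{|\bs|}\leq C^{s_1+s_2}$, so the error is $\ll Z^{O(\theta)}X/Z$. We
have $(\cS_+\cH_\fn)(s,0)=2\cH_\fn(s,0)+2\cH_\fn(-s,0)$, and letting $s\to0$ gives
\eqref{m2}.

In \eqref{m0} we have kept only $\cH_\fn(\sigma,\sigma)$, and in \eqref{m1} only
$2\cH_\fn(\sigma,0)$. After the division, the other terms add up to
$O(Z^{O(\theta)}C^{-2\sigma}N(\fn)^{\sigma-1/2})$. Here the pair
$\cH_\fn(s_1,-s_2)+\cH_\fn(-s_1,s_2)$, whose poles cancel at $(\sigma,\sigma)$, is
again bounded by the maximum principle. The sum over $\fn$ is
$\ll Z^{O(\theta)}(X/C^2)^\sigma$, which suffices because $C^2\geq Z$.
\end{proof}

\section{The Mollified Main Terms}\label{sec:moll}
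Fix a real smooth function $g$, supported in $(-1,1)$, with
\[
g(0)=1,\qquad I_g:=\int_0^1g'(x)^2dx\leq1+\varepsilon/2.
\]
A smoothing of $1-|x|$ will do. Put $\widetilde g(u)=\int g(x)e^{ux}dx$, which is
entire and decays rapidly in vertical strips. The mollifier is
\begin{equation}\label{mollifier}
M=\frac1{2\pi i}\int_{(\ell)}\frac{\widetilde g(u)}{\cL(u/\ell)}\,du
=\sum_{\fa,\fb}\frac{\mu(\fa)\mu(\fa\fb)^2\lambda(\fa)}{N(\fa\fb^2)^{1/2}}\,
g\Big(\frac{\log N(\fa\fb^2)}{\ell}\Big).
\end{equation}
It has length $\xi$ and size $O(\ell)$. For a parameter $z$, to be chosen in Lemma
\ref{euler}, put
\[
W=\prod_{N(\fp)\leq z}W_\fp,\qquad
W_\fp=\sum_{j\geq0}\frac{\lambda(\fp^{2j})}{N(\fp)^j}.
\]
Then $\bE W_\fp=1$ and $W_\fp(\pi)=(1-N(\fp)^{-2})L_\fp(1,\pi,\Ad)>0$.

\begin{lemma}\label{ratios}
Let $0\leq m,n\leq2$. If all the variables have real part greater than $1/2$, then
\[
\bE\bigg[W\frac{\prod_{i\leq m}\cL(s_i)}{\prod_{j\leq n}\cL(u_j)}\bigg]
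=\cA\cdot\frac{\prod_{i<i'}\zeta_F(1+s_i+s_{i'})\prod_{j\leq j'}\zeta_F(1+u_j+u_{j'})}
{\prod_{i,j}\zeta_F(1+s_i+u_j)}.
\]
The function $\cA$ is holomorphic and bounded, uniformly in $z$ and $\fq$, where all
real parts exceed $-1/10$. If $m=n$, it equals $1$ at the origin.
\end{lemma}
\begin{proof}
By independence the left side is an Euler product. Put $x_i=N(\fp)^{-1/2-s_i}$ and
$y_j=N(\fp)^{-1/2-u_j}$. In the larger region these have modulus at most
$N(\fp)^{-2/5}$. Since $\bE\lambda(\fp)=\bE\lambda(\fp^2)=0$ and
$\bE\lambda(\fp)^2=1$, the factor at $\fp$ is
\[
1+\sum_{i<i'}x_ix_{i'}+\sum_{j\leq j'}y_jy_{j'}-\sum_{i,j}x_iy_j+O(N(\fp)^{-6/5}),
\]
whether or not $N(\fp)\leq z$. The factor of the zeta quotient has the same
expansion, which proves the first claim. If $m=n$, then at the origin the local
factors of $\cL$ cancel, leaving $1$ or $\bE W_\fp=1$. The local zeta factors also
cancel, including those at $\fq$, as there are $m^2$ above and $m^2$ below.
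\end{proof}

\begin{prop}\label{mainterms}
Put $\rho(s)=s\,\cT(WM^2;s,0)$. Uniformly in $z$ and $\fq$,
\[
\bE[WM^2]\ll\ell^3,\qquad\cT(WM\cL(\sigma)^{-1};\sigma,0)=\tfrac12+o(1),\qquad
4\ell\rho(0)=I_g+o(1),\qquad4\rho'(0)=1+o(1).
\]
\end{prop}
\begin{proof}
Put $\zeta_\ell(u)=\zeta_F(1+u/\ell)/(\ell\Res_{s=1}\zeta_F(s))$. Then
$u\zeta_\ell(u)\to1$ locally uniformly. For $\Re u\geq1/2$,
\begin{equation}\label{zetabounds}
\zeta_\ell(u)\ll1,\qquad\zeta_\ell(u)^{-1}\ll|u|^2.
\end{equation}
Indeed, the Euler product gives $\zeta_F(1+u/\ell)^{\pm1}\ll\ell$. This proves both
bounds, except the second when $|u|/\ell$ is small, and there it follows from the
pole of $\zeta_F$.

Insert \eqref{mollifier} into \eqref{TE}, apply Lemma \ref{ratios}, move the contours
to $\Re u_j=1$, and continue analytically to $\Re s_i>-1/\ell$. Write
$\langle\,\cdot\,\rangle$ for integration over these contours against
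$\prod_j\widetilde g(u_j)\,du_j/2\pi i$, so that $\langle1\rangle=1$. The cases
$(m,n)=(0,2)$, $(1,1)$ and $(2,2)$ give, for $|t|\leq1/2$,
\begin{align*}
\bE[WM^2]&\ll\ell^3\big|\big\langle\cA\,\zeta_\ell(u_1+u_2)\zeta_\ell(2u_1)\zeta_\ell(2u_2)\big\rangle\big|\ll\ell^3,\\
\cT(WM\cL(\sigma)^{-1};\sigma,0)&=\big\langle\cA\,\zeta_\ell(2u_1)/\zeta_\ell(u_1)\big\rangle\longrightarrow\tfrac12,\\
\ell\rho(t/\ell)&=\bigg\langle\cA\,
\frac{t\zeta_\ell(t)\,\zeta_\ell(u_1+u_2)\zeta_\ell(2u_1)\zeta_\ell(2u_2)}
{\zeta_\ell(t+u_1)\zeta_\ell(t+u_2)\zeta_\ell(u_1)\zeta_\ell(u_2)}\bigg\rangle
\longrightarrow\bigg\langle\frac{(t+u_1)(t+u_2)}{4(u_1+u_2)}\bigg\rangle.
\end{align*}
In the last two lines $\cA\to1$, by Cauchy's estimates, since its arguments tend to
$0$. The limits then follow from \eqref{zetabounds} and dominated convergence. The
last one is uniform in $t$, so it may be differentiated. Its derivative at $t=0$ is
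$1/4$. Its value there is $I_g/4$, because
$(u_1+u_2)^{-1}=\int_0^\infty e^{-(u_1+u_2)x}dx$ and
$\langle u_1e^{-u_1x}\rangle=-g'(x)$.
\end{proof}

\section{Uniform Non-vanishing in Natural Average}\label{sec:nat}
\subsection{The Harmonic Weight}
\begin{lemma}\label{euler}
There is $\delta=\delta(F,\theta)\in(0,1/4)$ with the following property. For
$z=(\log Z)^{3/\delta}$,
\[
L^{(\fq)}(1,\pi,\Ad)=(1+o(1))\,\zeta_F^{(\fq)}(2)\,W(\pi)
\]
for all $\pi\in\cF(\bk,\fq)$ outside a set $\cE$ with $\#\cE\ll Z^{\theta/4}$.
\end{lemma}
\begin{proof}
If $\pi$ and $\pi\otimes\chi$ both lie in $\cF(\bk,\fq)$, then $\chi^2=1$ and $\chi$
is unramified at all finite places. There are $O(1)$ such $\chi$, so the fibres of
$\pi\mapsto\Ad\pi$ are bounded. Suppose that $\pi\cong\pi\otimes\chi$ with
$\chi\neq1$. Then $\pi$ is induced, so it has no Steinberg component and has level
one. The inducing character is unramified, and $\bk$ leaves $O(1)$ choices for its
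infinity type. We put these $O(1)$ representations in $\cE$.

For the others, $\Ad\pi$ is cuspidal with analytic conductor $Z^{O(1)}$. Add to $\cE$
those for which $L(s,\pi,\Ad)$ has a zero with $\Re s>1-3\delta$ and
$|\Im s|\leq Z$. By \S\ref{quoted}, $\#\cE\ll Z^{\theta/4}$ if $\delta$ is small.

Let $\pi\notin\cE$. The convexity bound and the Borel--Carath\'eodory theorem, on
discs of radii $1+\delta$ and $1+2\delta$ centred on $\Re s=2$, give
\[
\log L^{(\fq)}(s,\pi,\Ad)\ll\log Z\qquad(\Re s\geq1-\delta,\ |\Im s|\leq Z/2).
\]
For $\Re s>1$ this logarithm is a Dirichlet series $\sum a_nn^{-s}$ with $a_n\ll1$.
Apply Perron's formula at height $z$, and move the contour to $\Re s=1-\delta$. This
yields
\[
\sum_{n\leq z}\frac{a_n}{n}=\log L^{(\fq)}(1,\pi,\Ad)+O(z^{-\delta}(\log Z)^2).
\]
The left side is $\sum_{N(\fp)\leq z}\log L_\fp(1,\pi,\Ad)+O(z^{-1/2})$, and the lemma
follows.
\end{proof}

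To show that $\cE$ carries little weight, we use a short amplifier in the spirit of
\cite{DFI94}.

\begin{lemma}\label{small}
For every $\pi\in\cF(\bk,\fq)$ we have $\omega_\pi\ll Z^{-\theta/3}$.
\end{lemma}
\begin{proof}
Let $P=\sum_{N(\fn)\leq Z^\theta}\lambda_\pi(\fn)\lambda(\fn)$, so that
$P(\pi)=\bE P^2$. Since $\lambda_\pi(\fp)^2+\lambda_\pi(\fp^2)^2\geq3/4$, we have
$P(\pi)\gg Z^{\theta/3}$. Apply \eqref{m0} to $P^2$ and keep only the term of $\pi$.
As $\cL(\sigma)\asymp1$ pointwise, \eqref{TE} gives $\omega_\pi P(\pi)^2\ll P(\pi)$.
\end{proof}

\subsection{The Mollified Moments}
Fix $z$ as in Lemma \ref{euler}. Then $\|W\|$ and $W(\pi)^{-1}$ are
$\ll(\log z)^{O(1)}=Z^{o(1)}$. Let $W^\flat$ and $U$ be the truncations of $W$ and
$\cL(\sigma)^{-1}$ to length $Z^\theta$. Both have size $O(1)$. By Rankin's trick,
\begin{equation}\label{tails}
\begin{split}
\|\cL(\sigma)^{-1}-U\|&\ll Z^{-\theta^2/2},\\
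\|W-W^\flat\|&\leq Z^{-\theta\delta/12}\prod_{N(\fp)\leq z}
\big(1+O(N(\fp)^{-1+\delta/6})\big)=Z^{-\theta\delta/12+o(1)},
\end{split}
\end{equation}
where we used $z^{\delta/6}=(\log Z)^{1/2}$. So for every $\pi\in\cF(\bk,\fq)$,
\[
m_\pi:=\omega_\pi W^\flat(\pi)=(1+o(1))\,\omega_\pi W(\pi)>0,\qquad
V_\pi:=U(\pi)L_\pi(\sigma)=1+o(1).
\]

\begin{prop}\label{mollified}
We have
\begin{align*}
\sum_{\pi\in\cF^\kappa}m_\pi&=1+o(1),&
\sum_{\pi\in\cF^+}m_\pi V_\pi M(\pi)L_\pi(0)&=1+o(1),\\
\sum_{\pi\in\cF^+}m_\pi M(\pi)^2&\ll\ell^3,&
\sum_{\pi\in\cF^+}m_\pi M(\pi)^2L_\pi(0)^2&=(1+o(1))\Big(1+I_g\frac{\log C}{\ell}\Big).
\end{align*}
\end{prop}
\begin{proof}
The two sums on the left have non-negative terms, so we may insert $V_\pi^2$ in
them. Apply \eqref{m0} to $W^\flat U^2$ and $W^\flat U^2M^2$, then \eqref{m1} to
$W^\flat UM$, and \eqref{m2} to $W^\flat M^2$. These polynomials have size $Z^{o(1)}$,
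and their lengths are admissible because $\xi\leq Z^{1/2-\varepsilon}$. Write the
residue in \eqref{m2} as an integral over $|s|=1/\log Z$.

At each point $\bs$ that now occurs, $\Re s_i\geq-1/\log Z$ and
$\zeta_F^{(\fq)}(1+s_1+s_2)\ll\log Z$. For $j\leq2$, the Hecke relations therefore
give
\[
|\cT(\lambda(\fm)M^j;\bs)|\leq Z^{o(1)}\sum_{\fd\mid\fm}\sum_{N(\fn)\leq Z}
\frac{\tau(\fd\fn)}{N(\fn)^{1/2}N(\fd\fn)^{1/2-1/\log Z}}\leq Z^{o(1)}\tau(\fm).
\]
Thus $|\cT(PM^j;\bs)|\leq Z^{o(1)}\|P\|$ for every $P$. By \eqref{tails}, replacing
$W^\flat$ by $W$ and $U$ by $\cL(\sigma)^{-1}$ changes the main terms by $o(1)$. They
become
\[
\bE W=1,\qquad\bE[WM^2],\qquad2\cT(WM\cL(\sigma)^{-1};\sigma,0),\qquad
4\rho'(0)+4\rho(0)\frac{\cG'(0)}{\cG(0)}.
\]
Now use Proposition \ref{mainterms} and $\cG'(0)/\cG(0)=\log C+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\cN=\{\pi\in\cF^+:\ L(1/2,\pi)>A^{-1}\}$. For $\pi\in\cF^+-\cN$ we have
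$0\leq L_\pi(0)\leq2/A$. By Proposition \ref{mollified} and the Cauchy--Schwarz
inequality, these $\pi$ contribute $O(\ell^{3/2}/A)=o(1)$ to
$\sum m_\pi V_\pi M(\pi)L_\pi(0)$. A second application of that inequality gives
\[
1-o(1)\leq\sum_{\pi\in\cN}m_\pi V_\pi^2\cdot\sum_{\pi\in\cF^+}m_\pi M(\pi)^2L_\pi(0)^2,
\]
and hence
\begin{equation}\label{weighted}
\sum_{\pi\in\cN}m_\pi\geq\frac{1-o(1)}{1+\varepsilon/2}\cdot\frac{\log\xi}{\log(\xi C)}.
\end{equation}

By \S\ref{newforms}, $\omega_\pi L^{(\fq)}(1,\pi,\Ad)$ is constant on $\cF(\bk,\fq)$.
So Lemma \ref{euler} provides $m>0$ with $m_\pi=(1+o(1))m$ for all $\pi\notin\cE$.
Lemma \ref{small} gives $m_\pi\leq Z^{-\theta/3+o(1)}$ for every $\pi$, whence
\[
\sum_{\pi\in\cE}m_\pi\leq Z^{-\theta/12+o(1)}.
\]
This is negligible compared with the right side of \eqref{weighted}, which is
$\gg1/\log Z$. Therefore \eqref{weighted} holds with $m\,\#\cN$ on the left.

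In particular some $\pi$ lies outside $\cE$, so $m\leq Z^{-\theta/3+o(1)}$ and
$m\,\#\cE=o(1)$. The first formula of Proposition \ref{mollified} now gives
$m\,\#\cF^\kappa=1+o(1)$. Thus $m\,\#\cF(\bk,\fq)$ tends to $1$ at level one and to
$2$ at prime level. Dividing, and using $(1+\varepsilon/2)^{-1}>1-\varepsilon$, we
obtain \eqref{mainbound}.\qed

\end{document}
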